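\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[The third secant variety of a Segre product]{A short proof of Qi's theorem on the third secant variety of a Segre product}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Qi proved that the $4\times 4$ minors of flattenings and Strassen's equations cut out the third secant variety of any Segre product. We give a short proof by linear algebra. It uses no normal forms for secant varieties and no induction on the number of factors, and it does not assume the case of three factors. It also shows that flattenings alone suffice for tensors with at least four nontrivial factors.
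\end{abstract}

\maketitle

\section{Introduction}

Border rank measures how many rank one terms are needed to approximate a tensor arbitrarily well, a question that arises in complexity theory and in statistics. To test it one needs equations for secant varieties of Segre varieties. For an arbitrary number of factors, set theoretic equations were found by Landsberg and Manivel \cite{LM1} for the second secant variety, and by Qi \cite{Q} for the third. This note gives a new proof of Qi's theorem.

\subsection{Strassen's equations}

Let $A_1,\dots,A_n$ be finite dimensional complex vector spaces. Put $[n]=\{1,\dots,n\}$ and $A_I=\bigotimes_{i\in I}A_i$ for $I\subset[n]$. A tensor $T\in A_{[n]}$ has \emph{border rank} at most $r$ if it is a limit of sums of $r$ tensors of the form $p_1\otimes\cdots\otimes p_n$. Such tensors form the cone over the secant variety $\sigma_r(Seg(\PP A_1\times\cdots\times\PP A_n))$.

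\begin{definition}
For $I\subset[n]$, let $T_I\subset A_I$ be the image of the \emph{flattening} $T\colon A_{[n]\setminus I}^*\to A_I$. We abbreviate $T_{\{i,j\}}$ to $T_{ij}$, and so on. An \emph{$(i,j)$-slice} of $T$ is a matrix in $A_i\otimes A_j$ obtained by contracting $T$ with one covector on each of the other factors.
\end{definition}

The $(i,j)$-slices span $T_{ij}$, and $\dim T_I=\dim T_{[n]\setminus I}$. The $4\times4$ minors of all flattenings vanish exactly when
\begin{equation}\label{eq:flat}
\dim T_I\le 3\qquad\text{for all } I\subset[n].
\end{equation}

Strassen's equations for $T\in A\otimes B\otimes C$ come in two forms. Write $T=\sum_i a_i\otimes X_i$, where $(a_i)$ is a basis of $A$ and $X_i\colon B^*\to C$. Define $T^\wedge_{BA}\colon A\otimes B^*\to\wedge^2A\otimes C$ by $a\otimes w\mapsto\sum_i (a\wedge a_i)\otimes X_iw$. Ottaviani's form \cite{O} is
\begin{equation}\label{eq:koszul}
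\rank T^\wedge_{BA}\le 3(\dim A-1).
\end{equation}
When $\dim B,\dim C\le3$, the original equations of degree $4$ \cite{S} are
\begin{equation}\label{eq:quartic}
X\adj(Z)\,Y=Y\adj(Z)\,X\qquad\text{for all } X,Y,Z\in T(A^*),
\end{equation}
with matrices padded by zeros to size $3\times 3$. Strassen's equations for a partition $[n]=I\sqcup J\sqcup K$ are obtained by taking $A_I,A_J,A_K$ as $A,B,C$, in any order.\footnote{One order is not enough. In $\CC^3\otimes\CC^3\otimes\CC^3$ the tensor $a_1b_1c_2+a_2b_1c_3+a_1b_2c_1+a_3b_3c_1$ satisfies \eqref{eq:koszul}, but $T(B^*)$ is equivalent to $\langle\Id,E_{13},E_{33}\rangle$, which violates \eqref{eq:quartic}.}

These are closed conditions, and a sum of three rank one tensors satisfies them. Indeed, each summand contributes at most $1$ to the rank of a flattening and at most $\dim A-1$ to that of $T^\wedge_{BA}$. Moreover the elements of $T(A^*)$ have the form $GDH$ with $G,H$ fixed and $D$ diagonal, which gives \eqref{eq:quartic}. We use Strassen's equations only through the next lemma.

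\begin{lemma}\label{lem:S}
Suppose that the three flattenings of $T\in A\otimes B\otimes C$ have rank $3$, so that $V=T(A^*)$ can be viewed as a space of $3\times3$ matrices. If \eqref{eq:koszul} or \eqref{eq:quartic} holds, then for every choice of row and column bases:
\begin{itemize}
\item[(S)] $V$ is not the space of skew-symmetric matrices, and if $\Id\in V$ then the elements of $V$ commute.
\end{itemize}
\end{lemma}

\begin{proof}
Assume \eqref{eq:quartic}. Taking $Z=\Id$ gives commutativity. The identity fails for $X=E_{13}-E_{31}$, $Y=E_{23}-E_{32}$, $Z=E_{12}-E_{21}$.

Assume \eqref{eq:koszul}. We may shrink $B$ and $C$ to dimension $3$ and take $X_i=0$ for $i>3$. Then $N=\ker T^\wedge_{BA}$ consists of the triples $(w_1,w_2,w_3)$ with $X_iw_j=X_jw_i$, and \eqref{eq:koszul} says that $\dim N\ge3$. If $X_1=\Id$, then $N\cong\ker[X_2,X_3]$, so $[X_2,X_3]=0$. If $X_iw=e_i\times w$, the equations force $w_i=c_ie_i$ with $c_i=-c_j$ for $i\ne j$, so $N=0$.
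\end{proof}

\subsection{Main results}

\begin{theorem}[Qi \cite{Q}]\label{thm:main}
The variety $\sigma_3(Seg(\PP A_1\times\cdots\times\PP A_n))$ is the common zero set of the $4\times4$ minors of all flattenings and Strassen's equations for all partitions $[n]=I\sqcup J\sqcup K$. If $\dim A_i\le3$ for all $i$, it is the common zero set of these minors and the quartics \eqref{eq:quartic} with $B=A_i$, $C=A_j$ and $A=A_{[n]\setminus\{i,j\}}$, for all $i\neq j$.
\end{theorem}

Degree $4$ suffices in all dimensions: apply the second statement after arbitrary linear maps $A_i\to\CC^3$. Our proof also shows where Strassen's equations are needed.

\begin{theorem}\label{thm:flat}
If $T$ satisfies \eqref{eq:flat} and has border rank greater than $3$, then three of the spaces $T_i$ have dimension $3$ and all the others have dimension $1$.
\end{theorem}

The proof in \cite{Q} starts from the case $n=3$, due to Landsberg--Manivel and Friedland \cite{LM2,F}. It then splits off one factor at a time, following the normal forms of Buczy\'nski and Landsberg \cite{BL} through several dozen subcases. We use neither of these results, and look instead at a single pair of factors.

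\subsection{Two classical facts about matrices}

The first fact is the only result that we quote without proof.

\begin{theorem}[\cite{MT}]\label{thm:MT}
Every pair of commuting complex square matrices is a limit of simultaneously diagonalizable pairs.
\end{theorem}

Call $V\subset A\otimes B$ a \emph{hook} if $V\subset a\otimes B+A\otimes b$ for some nonzero $a\in A$ and $b\in B$. Recall that in a linear space of matrices of rank at most one, all elements share a left factor or all share a right factor.

\begin{proposition}[\cite{A,EH}]\label{prop:sing}
Let $\dim A=\dim B=3$, and let $V\subset A\otimes B$ be a linear space of singular matrices with no common left or right kernel. Then $V$ is a hook or, in suitable bases, the space of skew-symmetric matrices.
\end{proposition}

\begin{proof}
By the fact just recalled, $V$ contains a matrix of rank $2$. So $\adj M$, for $M\in V$, is a rank one matrix of quadratic forms. By unique factorization $\adj M=u(M)v(M)$, where $u$ is a column and $v$ a row of forms, and $Mu(M)=0$, $v(M)M=0$. Neither $u$ nor $v$ has constant direction. Hence both are linear, and $v\colon V\to A^*$ has rank at least $2$. Polarizing gives $v(M)N=-v(N)M$, so there is a linear map $\omega\colon\wedge^2v(V)\to B$ with $\omega(v(M)\wedge v(N))=v(M)N$.

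If $v(V)$ is a plane $a^\perp$, the image of $\omega$ lies in a line $\langle b\rangle$, and $V$ is a hook. If $v(V)=A^*$, then $V$ consists of the maps $\alpha\mapsto\omega(\alpha\wedge\beta)$ with $\beta\in A^*$. Their images span $B$, so $\omega$ is an isomorphism, and in suitable bases these maps are the cross products.
\end{proof}

\subsection{Outline of the proof of the main result}

After discarding trivial factors we distinguish four cases.

\textbf{Case 1}: some slice has rank $3$. The other factors then act by commuting matrices, and Theorem~\ref{thm:MT} applies.

\textbf{Case 2}: a covector on a two dimensional factor contracts $T$ to a rank one tensor. Either $T$ can be enlarged to a tensor in Case 1, or it is a tensor of border rank at most $2$ plus at most one rank one term.

\textbf{Case 3}: some $T_{ij}$ is a hook. The flattening ranks of the two arms of the hook add up to at most $3$. This leads to Case 1, to Case 2, or to an explicit limit.

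\textbf{Case 4}: no slice has rank $3$ and no $T_{ij}$ is a hook. Then all factors but one have dimension $2$, the tensor is symmetric in them, and it is annihilated by a binary cubic.

\section{Proof of the main theorem}

Let $T\ne0$ satisfy \eqref{eq:flat}. Replacing each $A_i$ by $T_i$ and deleting the one dimensional factors changes neither \eqref{eq:flat} nor the border rank. If what remains fits into $\CC^2\otimes\CC^3\otimes\CC^3$, it has border rank at most $3$, because a general pencil of $3\times3$ matrices is diagonal in suitable bases.

Call $T$ \emph{admissible} if it satisfies \eqref{eq:flat}, each $T_i=A_i$ has dimension $2$ or $3$, and either
\begin{itemize}
\item $n\ge4$, or
\item $n=3$, all $A_i$ have dimension $3$, and $T_{12},T_{13},T_{23}$ satisfy (S).
\end{itemize}
By the reduction above and Lemma~\ref{lem:S}, Theorems~\ref{thm:main} and~\ref{thm:flat} both follow once we prove that \emph{every admissible tensor has border rank at most $3$}.

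We begin with two remarks on arbitrary tensors. Write $\beta T$ for the contraction of $T$ with a covector $\beta$. Call $\{i,j\}$ an \emph{edge} of $T$ if some $(i,j)$-slice has rank at least $2$. If $I$ contains exactly one end of an edge, then $\dim T_I\ge2$.

\begin{lemma}\label{lem:edge}
If $\dim T_i\ge2$, then $i$ lies on an edge. In particular, a nonzero tensor without edges has rank one.
\end{lemma}

\begin{proof}
Contract $T$ with two general tuples of covectors on the factors other than $A_i$. The resulting vectors of $A_i$ are independent. Pass from one tuple to the other by changing one covector at a time. All intermediate vectors are nonzero, so two consecutive ones are independent. If that step changes the covector on $A_j$, then $\{i,j\}$ is an edge.
\end{proof}

\begin{lemma}\label{lem:sym}
Let $\dim A_i=\dim A_j=2$. If a nondegenerate form $q\in A_i^*\otimes A_j^*$ annihilates $T_{ij}$, then $A_j$ can be identified with $A_i$ so that $T$ is symmetric in these two factors.
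\end{lemma}

\begin{proof}
Choose the identification so that $q$ is alternating. Then $\ker q=S^2A_i$.
\end{proof}

From now on $T$ is admissible. We renumber the factors freely.

\subsection{Case 1: some slice has rank $3$}

Let $M(\alpha)$ be the $(1,2)$-slice given by $\alpha=(\alpha_3,\dots,\alpha_n)$. We may assume that $M(\alpha^0)=\Id$ for some $\alpha^0$. For $K\subset\{3,\dots,n\}$, let $M_K$ be the slice given by $\alpha_k$ for $k\in K$ and by $\alpha^0_k$ for $k\notin K$. If $K$ and $L$ are disjoint, the matrix
\[
\begin{pmatrix}\Id&M_L\\ M_K&M_{K\cup L}\end{pmatrix}
\]
is obtained from the flattening for $\{1\}\cup K$ by taking linear combinations of rows and of columns. Its rank is therefore at most $3$, which means that $M_{K\cup L}=M_KM_L$. Exchanging $K$ and $L$ gives $M_KM_L=M_LM_K$. Hence
\[
M(\alpha)=M_{\{3\}}\cdots M_{\{n\}},
\]
where $M_{\{k\}}$ depends linearly on $\alpha_k$ and ranges over a subspace $W_k\subset T_{12}$, and $W_k$ commutes with $W_l$ for $k\ne l$.

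Each $W_k$ contains $\Id$, and it contains a nonscalar matrix because $\dim T_k\ge2$. Since $\dim T_{12}\le3$, we can write $\sum_kW_k=\langle\Id,X,Y\rangle$. If $n\ge4$ we can choose $X\in W_k$ and $Y\in W_l$ with $k\ne l$, so that $XY=YX$. If $n=3$, then $XY=YX$ by (S). Now
\[
M(\alpha)=\prod_{k=3}^n\bigl(f_k(\alpha_k)\Id+g_k(\alpha_k)X+h_k(\alpha_k)Y\bigr)
\]
for some linear forms $f_k,g_k,h_k$. When $(X,Y)$ is replaced by a simultaneously diagonalizable pair, this formula defines a tensor of rank at most $3$, with one term for each diagonal entry. By Theorem~\ref{thm:MT}, $T$ has border rank at most $3$.

The same argument recovers the following result, which we need in Case 2.

\begin{lemma}[\cite{LM1}]\label{lem:two}
A tensor whose flattenings all have rank at most $2$ has border rank at most $2$.
\end{lemma}

\begin{proof}
If there is no edge, use Lemma~\ref{lem:edge}. Otherwise repeat the argument above with $2\times2$ matrices. Now $\dim\sum_kW_k\le2$, so we may take $Y=0$.
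\end{proof}

\subsection{Case 2: $T=p\otimes y+F\otimes e$, where $A_n=\langle y,e\rangle$ and $p$ has rank one}

Here $n\ge4$. Write $p=p_1\otimes\cdots\otimes p_{n-1}$ and $p_K=\bigotimes_{k\in K}p_k$. For $K\subset[n-1]$ we have $T_K=F_K+\langle p_K\rangle$, so
\begin{equation}\label{eq:Fp}
\dim\bigl(F_K+\langle p_K\rangle\bigr)\le3 .
\end{equation}
For a partition $[n-1]=I\sqcup J$, let $r(I,J)$ be the rank of the image of $F$ in $(A_I/p_I)\otimes(A_J/p_J)$. It is also the rank of the image of $T$ in
\begin{equation}\label{eq:quot}
(A_I/p_I)\otimes\bigl((A_J\otimes A_n)/(p_J\otimes e)\bigr).
\end{equation}
Passing to this quotient deletes one row and one column of a flattening, so $\dim T_I\le r(I,J)+2$. If all $r(I,J)$ vanish, Lemma~\ref{lem:two} applies to $T$. Two possibilities remain.

\smallskip
\textbf{Type 1}: $\max r(I,J)=1$. Expand $F$ using bases of the $A_i$ that contain the $p_i$. Some term differs from $p$ in at least two places, say $1$ and $2$. So a general $(1,2)$-slice of $T$ has nonzero image $\overline M$ in $(A_1/p_1)\otimes(A_2/p_2)$. Adjoin new basis vectors $z_1$ to $A_1$ and $z_2$ to $A_2$, and put
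\[
\widetilde T=T+(z_1\otimes p_2+p_1\otimes z_2)\otimes p_3\otimes\cdots\otimes p_{n-1}\otimes e .
\]
Each new term differs from $p\otimes e$ in only one place, so it vanishes in every quotient \eqref{eq:quot} of the enlarged spaces. Thus all flattenings of $\widetilde T$ have rank at most $1+2=3$, and $\widetilde T$ is admissible in $\bigotimes_i\widetilde T_i$. A general $(1,2)$-slice of $\widetilde T$ has the block form
\[
\begin{pmatrix}*&*&c\\ *&\overline M&0\\ c&0&0\end{pmatrix},\qquad c\ne0,\quad \overline M\neq 0,
\]
so it has rank $3$. By Case 1, $\widetilde T$ has border rank at most $3$. Setting $z_1=z_2=0$ gives the same bound for $T$.

\smallskip
\textbf{Type 2}: $r(I,J)\ge2$ for some partition. Then $F\in T_I\otimes T_J$ is a $3\times3$ matrix in which the entry at $p_I\otimes p_J$ has nonzero cofactor. So $F-cp$ is singular for some $c\in\CC$. Replace $F$ by $F-cp$ and $y$ by $y+ce$. This changes neither $T$ nor $r(I,J)$, and now
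\begin{equation}\label{eq:free}
\dim F_I=\dim F_J=2,\qquad p_I\notin F_I,\qquad p_J\notin F_J .
\end{equation}
By Lemma~\ref{lem:two} it suffices to show that $\dim F_K\le2$ for all $K$. If $K$ contains $I$ or $J$, this follows from \eqref{eq:Fp}, since $p_K\in F_K$ would contradict \eqref{eq:free} after contraction.

Suppose that $\dim F_K=3$. Merge the factors of $F$ and $p$ into the four groups $I\cap K$, $I\setminus K$, $J\cap K$, $J\setminus K$. For the rest of this case the subscripts $1,2,3,4$ refer to these groups. Thus $F_{12},F_{34}$ have dimension $2$ and $F_{13},F_{24}$ have dimension $3$. The complement of each group contains $I$ or $J$, so $\dim F_i\le2$. By \eqref{eq:Fp},
\[
p_1\otimes p_3\in F_{13}\subset F_1\otimes F_3,\qquad p_2\otimes p_4\in F_{24}\subset F_2\otimes F_4 .
\]
Hence each $F_i$ is a plane containing $p_i$, and we work in $F_1\otimes\cdots\otimes F_4$.

The annihilator of $F_{12}$ is a pencil of bilinear forms. It contains a nondegenerate form, since otherwise it would be $\ell\otimes F_2^*$ or $F_1^*\otimes\ell$, and $\ell\ne0$ would vanish on $F_1$ or $F_2$. The same holds for $F_{34}$. By Lemma~\ref{lem:sym} we may assume that $F\in S^2F_1\otimes S^2F_3$. Then $F_{13},F_{14},F_{23},F_{24}$ are one and the same hyperplane $\ker q\subset F_1\otimes F_3$. The form $q$ is degenerate, for otherwise Lemma~\ref{lem:sym}, applied to the factors $2$ and $3$, would give $\dim F_{13}=\dim F_{12}$. Write $q=\ell\otimes m$. By \eqref{eq:Fp},
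\[
\ell(p_i)\,m(p_j)=0\qquad\text{for } i\in\{1,2\},\ j\in\{3,4\}.
\]
Exchanging $I$ and $J$ if necessary, we get $\ell(p_1)=\ell(p_2)=0$. The contraction of $F$ with $m$ in the third place is nonzero, and $\ell$ annihilates it in both the first and the second place. So it equals $p_1\otimes p_2\otimes w$ with $w\ne0$. This gives $p_I\in F_I$, contrary to \eqref{eq:free}.

\subsection{Case 3: $T_{12}\subset p_1\otimes A_2+A_1\otimes p_2$ is a hook}

Let $P$ be the image of $T$ under $A_1\to A_1/p_1$, and $Q$ its image under $A_2\to A_2/p_2$. Then
\[
P_1=A_1/p_1,\quad P_2=\langle p_2\rangle,\qquad Q_1=\langle p_1\rangle,\quad Q_2=A_2/p_2 .
\]
If $1\in I$ and $2\notin I$, then $Q_I$ lies in the kernel of the surjection $T_I\to P_I$, so
\begin{equation}\label{eq:arms}
\dim P_I+\dim Q_I\le\dim T_I\le 3 .
\end{equation}

If $P$ has rank one, then $\dim A_1=2$ and we are in Case 2, and likewise for $Q$. Otherwise Lemma~\ref{lem:edge} gives an edge $\varepsilon$ of $P$ and an edge $\varepsilon'$ of $Q$. The graph with edges $\{1,2\},\varepsilon,\varepsilon'$ is not bipartite, because the color class $I$ containing $1$ would violate \eqref{eq:arms}. So it is a triangle. As $2\notin\varepsilon$ and $1\notin\varepsilon'$, we may assume that $\varepsilon=\{1,3\}$ and $\varepsilon'=\{2,3\}$. Every choice of $\varepsilon$ and $\varepsilon'$ must give a triangle, so $P$ and $Q$ have no other edges. By Lemma~\ref{lem:edge}, up to the order of the factors,
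\begin{equation}\label{eq:PQ}
P=P'\otimes p_2\otimes p_4\otimes\cdots\otimes p_n,\qquad
Q=Q'\otimes p_1\otimes q_4\otimes\cdots\otimes q_n,
\end{equation}
where $P'\in(A_1/p_1)\otimes A_3$ and $Q'\in(A_2/p_2)\otimes A_3$ have rank $2$.

Suppose that $\dim A_3=3$. The row space of a general $(1,3)$-slice of $T$ contains the plane $P_3$. It is not contained in that plane, since $T_3=A_3$. So we are in Case 1.

Suppose that $\dim A_3=2$. The planes $A_3\otimes p_4\otimes\cdots\otimes p_n$ and $A_3\otimes q_4\otimes\cdots\otimes q_n$ lie in $T_{\{3,\dots,n\}}$, so they meet nontrivially and we may take $q_j=p_j$. We claim that
\begin{equation}\label{eq:claim}
\beta T\in A_3\otimes\bigotimes_{i\ne3,j}p_i\qquad\text{for all } j\ne3 \text{ and } \beta\in p_j^\perp\subset A_j^* .
\end{equation}
For $j=1,2$ this follows from \eqref{eq:PQ}. For $j\ge4$ take $I=[n]\setminus\{2,j\}$. Then $Q_I=A_3\otimes p_{I\setminus\{3\}}$ is a plane and $P_I\ne0$, so by \eqref{eq:arms} $Q_I$ is the whole kernel of $T_I\to P_I$. Now $\beta P=0$ gives $(\beta T)_I\subset Q_I$, and $\beta Q=0$ gives $(\beta T)_2\subset\langle p_2\rangle$. This proves \eqref{eq:claim}.

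Expand $T$ using a basis $a,b$ of $A_3$ and bases of the other $A_j$ that contain the $p_j$. By \eqref{eq:claim}, each term differs from $p=\bigotimes_{j\ne3}p_j$ in at most one place $j\neq 3$. Hence there are $u_j,v_j\in A_j$ with
\[
T=\lim_{t\to0}\frac1t\Bigl(a\otimes\bigotimes_{j\ne3}(p_j+tu_j)+b\otimes\bigotimes_{j\ne3}(p_j+tv_j)-(a+b)\otimes p\Bigr),
\]
and $T$ has border rank at most $3$.

\subsection{Case 4: no slice has rank $3$ and no $T_{ij}$ is a hook}

We first show that at most one factor has dimension $3$. Suppose that $\dim A_1=\dim A_2=3$. A single singular matrix spans a hook, so $\dim T_{12}\ge2$. Apply Lemma~\ref{lem:edge} with $A_1\otimes A_2$ regarded as one factor. After renumbering, we obtain two independent $(1,2)$-slices $M,M'$ formed with the same covectors $\alpha_4,\dots,\alpha_n$. The closure of the set of $(1,2)$-slices is irreducible, contains the plane $\langle M,M'\rangle$, and spans $T_{12}$. Since $\dim T_{12}\le3$, it equals $T_{12}$. So all matrices in $T_{12}$ are singular, and by Proposition~\ref{prop:sing} we may assume that $T_{12}$ is the space of skew-symmetric matrices. By (S), $n\ge4$.

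The column spaces of $M$ and $M'$ are distinct planes, so $(\alpha_4T)_1=A_1$. Thus the flattening of $T$ with source $A_1^*\otimes A_4^*$ already has rank $3$ on $A_1^*\otimes\alpha_4$. By \eqref{eq:flat}, for each $\beta\in A_4^*$ there is $X\in\operatorname{End}(A_1)$ with $\beta T=X\cdot(\alpha_4T)$. The matrix $XM$ lies in $T_{12}$, so it is skew-symmetric. It vanishes on $\ker M$, so it is a multiple of $M$. Likewise $XM'$ is a multiple of $M'$. Therefore $X$ is scalar on two distinct planes of $A_1$, and hence scalar. This gives $\dim T_4=1$, a contradiction.

We may thus assume that $A_2,\dots,A_n$ have dimension $2$, and then $d=n-1\ge3$. For each $j\ge3$, some nonzero bilinear form annihilates $T_{2j}$, by \eqref{eq:flat}. It is nondegenerate because $T_{2j}$ is not a hook. Identify each $A_j$ with $U=A_2$ as in Lemma~\ref{lem:sym}. The transpositions $(2\ j)$ generate all permutations of $\{2,\dots,n\}$, so $T\in A_1\otimes S^dU$.

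Since $\dim T_{234}\le3<\dim S^3U$, a nonzero cubic $g\in S^3U^*$ annihilates $T_{234}$. Hence $T\in A_1\otimes E_g$, where $E_g\subset S^dU$ is the annihilator of $g\cdot S^{d-3}U^*$. This space has dimension $3$ for every $g\ne0$, so it varies continuously with $g$. If $g$ has three distinct zeros $[u_1],[u_2],[u_3]$, then $E_g=\langle u_1^{\otimes d},u_2^{\otimes d},u_3^{\otimes d}\rangle$, and every element of $A_1\otimes E_g$ has rank at most $3$. Such cubics are dense, so $T$ has border rank at most $3$. This proves Theorems~\ref{thm:main} and~\ref{thm:flat}. \qed

\section{Acknowledgement}

Several ideas above are borrowed. Identifying two dimensional factors so as to make a tensor symmetric is Qi's device \cite[Case 3]{Q}, and the last paragraph of Case 4 is Sylvester's apolarity argument for binary forms. Normalizing a slice to obtain commuting matrices goes back to Strassen \cite{S}, and it is combined with Theorem~\ref{thm:MT} for three factors in \cite{LM2}. The product formula in Case 1 is a version of the flat extension argument for moment matrices \cite{CF,LaM}. Enlarging a tensor in order to understand it, as in Case 2, is in the spirit of the unrestrictions of Jagie{\l}{\l}a and Jelisiejew \cite{JJ}, who attribute the initial observation to Buczy\'nski. The limit in Case 3 is the fourth normal form of \cite{BL}.

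\end{document}
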